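\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The $q$-Schur--Weyl duality without divided powers]
{The exact range of the $q$-Schur--Weyl duality without divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

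\begin{abstract}
This paper determines all degrees $p$ in which the image of $U_q(\mathfrak{gl}_n)$ in $\End((\C^n)^{\otimes p})$ equals its double commutant. Here $q\ne\pm1$ is any root of unity, and no divided powers are adjoined. The property is lost when $[p]!$ first vanishes, but it returns for good at an explicit degree. For example, when $q^{1/2}$ has odd order $\ell$, it holds if and only if $p<\ell$ or $p\ge(n^2-1)(\ell-1)$. In every degree, we also find the indecomposable summands of the tensor space and the simple modules of the commutant.
\end{abstract}
\maketitle

\section{Introduction}

This paper settles what remains of the $q$-Schur--Weyl duality when the hypothesis $[p]!\ne0$ is dropped.

We start from the duality of Jimbo \cite{J}, in the form given by Itoh \cite[Theorem 6.1]{I}. Put $V=\C^n$ with $n\ge2$, and let $\cA_p$ be the image of $U_q(\mathfrak{gl}_n)$ in $\End(V^{\otimes p})$. If $[p]!\ne0$, then $\cA_p$ and the image of the Iwahori--Hecke algebra $H_p(q)$ are mutual commutants. When $q^2$ has finite order $\ell\ge2$, this covers only the degrees $p<\ell$. For $p\ge\ell$, the commutant of $H_p(q)$ is strictly larger than $\cA_p$, so one of the two algebras has to be enlarged.

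Du, Parshall and Scott \cite{DPS} showed that the duality holds for all $q$ once divided powers are adjoined to $U_q(\mathfrak{gl}_n)$. Here we keep $U_q(\mathfrak{gl}_n)$ and enlarge the Hecke algebra. This is possible precisely when $\cA_p$ equals its double commutant $\cA_p''$. Let $N$ be the order of $q^{1/2}$, and put
\begin{equation}\label{eq:pstar}
 p_*=(n-1)\bigl(n(\ell-1)+N-1\bigr).
\end{equation}
Our main result (Theorem~\ref{thm:main}) is the equivalence
$$
 \cA_p''=\cA_p
 \iff
 p<\ell,\ \text{ or }\ p\ge p_*,\ \text{ or }\ (n=2\text{ and }3\ell-3\le p<N).
$$
For $p\ge p_*$, the algebra $\cA_p$ is the commutant of $H_p(q)$ together with a fixed finite set of operators on the first $p_*$ tensor factors. In the finitely many excluded degrees, $\cA_p$ is not the commutant of any set of operators.

The Schur--Weyl duality also matches the summands of $V^{\otimes p}$ with the simple modules of the commutant. We obtain this correspondence for all $n$, $p$ and $\ell$ (Theorem~\ref{thm:decomposition}). It is the main tool for proving that the bound $p_*$ is sharp.

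The algebras $\cA_p$ are versions of the little and infinitesimal $q$-Schur algebras (\cite{DFW}, \cite{C}). The closest earlier work on their commutants concerns $n=2$. Fu and Yang \cite{FY} found the summands of $V^{\otimes p}$ and the basic algebra of the commutant for $q$ of odd order, with a view to a Schur--Weyl duality for small quantum groups. Gainutdinov, Saleur and Tipunin \cite{GST} studied the commutant for $q$ of even order, under the name of lattice $W$-algebra. They also used the action of the classical Lie algebra on the commutant, as we do in Section~\ref{sec:decomposition}.

\section{Definition of $\cA_p$}

Throughout, $n\ge2$, and $q^{1/2}$ is a root of unity with $q^2\ne1$. We put $\zeta=q^{-2}$ and denote its order by $\ell$.

For a word $J=(j_1,\ldots,j_p)$ in the letters $1,\ldots,n$, put $e_J=e_{j_1}\otimes\cdots\otimes e_{j_p}$. Its weight is $\gamma\in\Z^n$, where $\gamma_i$ counts the letters $i$ in $J$. Given a position $r$, let $a_h$ and $b_h$ be the numbers of letters $h$ to the left and to the right of $r$. The natural representation $\pi$ of $U_q(\mathfrak{gl}_n)$ is given as follows (\cite{J}, \cite[Section 5]{I}):
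\begin{align*}
 K_i^{1/2}e_J&=q^{\gamma_i/2}e_J,\\
 \pi(\hat e_i)e_J&=\sum_{r\,:\,j_r=i+1}q^{(a_i-a_{i+1}-b_i+b_{i+1})/2}e_{J'},\\
 \pi(\hat f_i)e_J&=\sum_{r\,:\,j_r=i}q^{(a_i-a_{i+1}-b_i+b_{i+1})/2}e_{J'}.
\end{align*}
Here $K_i^{1/2}=\pi(q^{\varepsilon_i/2})$, and $J'$ is obtained from $J$ by switching between $i$ and $i+1$ at the position $r$. This commutes with the action $\rho$ of $H_p(q)$, whose generators act on adjacent factors by
$$
 e_{(i,j)}\mapsto
 \begin{cases}
 q\,e_{(i,i)},&i=j,\\
 e_{(j,i)},&i>j,\\
 e_{(j,i)}+(q-q^{-1})e_{(i,j)},&i<j.
 \end{cases}
$$

A change of normalization removes the square roots. Let $\inv J$ be the number of pairs $r<s$ with $j_r>j_s$. Put $v_J=q^{\inv J}e_J$ and
$$
 E_i=q^{1/2}K_i^{-1/2}K_{i+1}^{-1/2}\pi(\hat e_i),\qquad
 F_i=q^{1/2}K_i^{-1/2}K_{i+1}^{-1/2}\pi(\hat f_i).
$$
We have
\begin{equation}\label{eq:inv}
 \inv J'-\inv J=\pm(a_{i+1}-b_i),
\end{equation}
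with the sign $+$ when $j_r=i+1$ and the sign $-$ when $j_r=i$. Hence
\begin{equation}\label{eq:EF}
 E_iv_J=\sum_{r\,:\,j_r=i+1}\zeta^{a_{i+1}}v_{J'},\qquad
 F_iv_J=\sum_{r\,:\,j_r=i}\zeta^{b_i}v_{J'}.
\end{equation}
From now on we identify $V^{\otimes p}\otimes V^{\otimes p'}$ with $V^{\otimes(p+p')}$ by $v_I\otimes v_J=v_{IJ}$.

Let $N=d\ell$ be any positive multiple of $\ell$, and define $p_*$ by \eqref{eq:pstar}. For $\gamma\in(\Z/N)^n$, let $1_\gamma$ be the projection onto the sum of the weight spaces in the class $\gamma$. We define
$$
 \cA_p=\text{the subalgebra of $\End(V^{\otimes p})$ generated by all $E_i$, $F_i$ and $1_\gamma$}.
$$
If $N$ is the order of $q^{1/2}$, then $\cA_p=\pi(U_q(\mathfrak{gl}_n))$, as in the Introduction. If $N$ is the order of $q$, we get the image of the version of $U_q(\mathfrak{gl}_n)$ with Cartan generators $K_i^{\pm1}$. If $N>p$, then $\cA_p$ contains all weight projections. Our proofs treat all $N$ at once.

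We write $\cA_p'$ for the commutant of $\cA_p$. Transposition $x\mapsto x^t$ with respect to the basis $e_J$ exchanges $E_i$ and $F_i$ and fixes $1_\gamma$. Thus it preserves both $\cA_p$ and $\cA_p'$.

\section{The equations of $\cA_p$}

Let $S_p$ be the $q$-Schur algebra, that is, the commutant of $\rho(H_p(q))$. We have
$$
 \cA_p\subset\cA_p''\subset S_p .
$$
In this section we describe $\cA_p$ by linear equations inside $S_p$.

We need some standard facts (\cite{DD}, \cite[Chapters 3 and 4]{D}). Put $A_p=S_p^*$, and write $x_{i_1j_1}\cdots x_{i_pj_p}\in A_p$ for the $(I,J)$ matrix entry in the basis $v_J$. Then $A=\bigoplus_pA_p$ is the Dipper--Donkin bialgebra with parameter $\zeta$. The ordered monomials in the $x_{ij}$ form a basis of $A$, and the elements $z_{ij}=x_{ij}^\ell$ are central. Inverting the quantum determinant $\det$ gives the coordinate ring of a quantum group $G$. The $S_p$-modules are the polynomial $G$-modules of degree $p$.

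The $z_{ij}$ define the Frobenius morphism $G\to\bar G=GL_n(\C)$, and $\det^\ell=\det(z_{ij})$. We denote the pullback of a $\bar G$-module $X$ by $X^{[1]}$. Let $G_1$ be the kernel of the Frobenius morphism, and let $G_\Gamma$ be the inverse image of a closed subgroup $\Gamma\subset\bar G$. For finite-dimensional $G$-modules $X$ and $Y$, the space $\Hom_{G_1}(X,Y)$ is a rational $\bar G$-module, compatibly with composition, and
\begin{equation}\label{eq:invariants}
 \Hom_{G_\Gamma}(X,Y)=\Hom_{G_1}(X,Y)^\Gamma .
\end{equation}
An element of $\bar G$-weight $\xi$ in this space shifts the weights of $X$ by $\ell\xi$.

Now fix $\Gamma$ to be the group of diagonal matrices whose entries are $d$th roots of unity. Consider the homogeneous ideal
$$
 \fI=\bigl(z_{ij},\ z_{ii}^d-z_{jj}^d\ \big|\ i\ne j\bigr)\subset A,
$$
and put $\tau=z_{11}^d$. The coordinate ring of $G_\Gamma$ is $A/(\fI,\tau-1)$. Its dual $\fu$ is a Hopf algebra of dimension $\ell^{n(n-1)}N^n$, the small quantum group.

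The algebra $\fu$ is generated by the $E_i$, $F_i$ and $1_\gamma$ (cf.\ \cite{T}). Indeed, \eqref{eq:EF} shows that $E_i$ and $F_i$ are skew-primitive functionals on $A$ which vanish on $(\fI,\tau-1)$. Moreover, the Poincar\'e--Birkhoff--Witt monomials with exponents less than $\ell$, multiplied by the $1_\gamma$, give $\ell^{n(n-1)}N^n$ independent elements (\cite{L}). Thus $\cA_p$ is the image of $\fu$ in $\End(V^{\otimes p})$.

Like every finite-dimensional Hopf algebra, $\fu$ is a Frobenius algebra (\cite{LS}). The sum of the $1_\gamma$ with $\sum_i\gamma_i\equiv p\pmod N$ is a central idempotent. We denote the corresponding direct factor of $\fu$ by $\fu_p$. Finally we put
$$
 c=(n-1)(\ell-1)+N-1,\qquad \mathbf c=(c,\ldots,c),
$$
so that $p_*-1=nc-N$.

\begin{proposition}\label{prop:equations}
The following hold.

\textup{(1)} The annihilator of $\cA_p$ in $A_p$ is $\fI_p$.

\textup{(2)} For $p\ge p_*$, the map $\fu_p\to\cA_p$ is an isomorphism.

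\textup{(3)} For $p=p_*-1$, no nonzero $x\in\cA_p$ satisfies
\begin{equation}\label{eq:semi}
 1_{\mathbf c}x=x,\qquad E_ix=F_ix=0\quad(1\le i<n).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of ordered monomials in which each $x_{ii}$ has exponent less than $N$ and each other $x_{ij}$ has exponent less than $\ell$. Then $A/\fI$ is a free $\C[\tau]$-module with basis $\mathcal B$. Hence $\fu_p^*$ has the basis $\{b\in\mathcal B\mid\deg b\equiv p\bmod N\}$. The map $(A/\fI)_p\to\fu_p^*$ is injective, and its image is spanned by those $b$ with $\deg b\le p$. This proves (1).

The largest degree in $\mathcal B$ is $nc=p_*-1+N$, and only one monomial attains it. This proves (2). It also shows that, for $p=p_*-1$, the kernel of $\fu_p\to\cA_p$ is spanned by the functional $\kappa$ dual to this monomial. All row sums of the exponents of this monomial equal $c$, so $1_{\mathbf c}\kappa=\kappa$.

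Suppose that $x\in\cA_p$ satisfies \eqref{eq:semi}, and lift it to $y\in1_{\mathbf c}\fu_p$. The elements $E_iy$, $F_iy$, $E_i\kappa$ and $F_i\kappa$ lie in $\C\kappa$. They are also killed on the left by $1_{\mathbf c}$, because a simple root is nonzero modulo $N$. Hence they vanish. Thus $\fu$ acts on $y$ and $\kappa$ from the left by the same character $\chi$. Since $\fu\cong\fu^*$ as left modules, we have $\dim\Hom_{\fu}(\chi,\fu)=1$. Therefore $y\in\C\kappa$, and $x=0$.
\end{proof}

\begin{remark}
By (1), we have $\cA_p=S_p$ if and only if $p<\ell$. This is the condition $[p]!\ne0$ of \cite{I}.
\end{remark}

\section{Decomposition of $V^{\otimes p}$}\label{sec:decomposition}

In this section we decompose $V^{\otimes p}$ under $\cA_p$, with no restriction on $p$.

All partitions have at most $n$ parts. We write $L(\nu)$, $\Delta(\nu)$ and $T(\nu)$ for the simple, Weyl and indecomposable tilting $G$-modules of highest weight $\nu$, and $\bar L(\mu)$ for the simple $\bar G$-modules. Put $\delta=(n-1,\ldots,1,0)$. A partition $\lambda$ is \emph{restricted} if $\lambda_n$ and all $\lambda_i-\lambda_{i+1}$ are less than $\ell$. We use the following known facts (\cite[Chapters 3 and 4]{D}, \cite{A}).

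\begin{enumerate}
\item[(T1)] The module $V$ is tilting. Tensor products, direct summands, and restrictions to standard Levi subgroups of tilting modules are tilting.

\item[(T2)] For restricted $\lambda$, the modules $L(\lambda)$ are simple and pairwise non-isomorphic over $G_1$, and $L(\lambda+\ell\mu)\cong L(\lambda)\otimes\bar L(\mu)^{[1]}$. The Steinberg module $\St=L((\ell-1)\delta)$ is projective over $G_1$, and $\St\otimes\bar L(\mu)^{[1]}$ is tilting.

\item[(T3)] Let $n=2$, fix the degree, and label $\nu$ by $j=\nu_1-\nu_2$. If $j<\ell$ or $j\equiv-1\pmod\ell$, then $T(j)=\Delta(j)=L(j)$. Otherwise write $j=a\ell+b$ with $0\le b\le\ell-2$, and put $j'=a\ell-b-2$. Then $\Delta(j)$ has the composition factors $L(j)$ and $L(j')$. The module $T(j)$ has the Weyl factors $\Delta(j)$ and $\Delta(j')$, and its head and socle are $L(j')$.

\item[(T4)] We have $\End_G(V^{\otimes p})=\rho(H_p(q))$ (\cite{DPS}). Hence $V^{\otimes p}\cong\bigoplus_{|\nu|=p}T(\nu)\otimes D_\nu$ as a $G$-module, where the nonzero multiplicity spaces $D_\nu$ are the simple $\rho(H_p(q))$-modules.
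\end{enumerate}

Call a partition $\nu$ \emph{steep} if $\nu_i-\nu_{i+1}\ge\ell-1$ for all $i<n$. We write every partition as $\nu=\nu^0+\ell\nu^1$ by the following rule. If $\nu$ is steep, $\nu^1$ is the unique partition such that $\nu-(\ell-1)\delta-\ell\nu^1$ is restricted. Otherwise $\nu^1=(a,\ldots,a)$ with $a=\lfloor\nu_n/\ell\rfloor$. Call $\nu$ \emph{basic} if $\nu^1=0$. Then $\nu^0$ is always basic, and every basic $\lambda$ satisfies $0\le\lambda_n<\ell$.

For a basic partition $\lambda$ and a character $\psi$ of $\Gamma$, we put
$$
 B_{\lambda,\psi}=\bigoplus_{|\nu|=p,\ \nu^0=\lambda}\bar L(\nu^1)_\psi\otimes D_\nu,
$$
where the subscript $\psi$ denotes the $\psi$-eigenspace of $\Gamma$.

\begin{theorem}\label{thm:decomposition}
For every $p$, there is an isomorphism of $\fu$-modules
$$
 V^{\otimes p}\cong\bigoplus_{\lambda,\psi}\bigl(T(\lambda)\otimes\psi\bigr)\otimes B_{\lambda,\psi}.
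$$
The modules $T(\lambda)\otimes\psi$ which occur are indecomposable and pairwise non-isomorphic. The nonzero $B_{\lambda,\psi}$ form a complete list of the simple $\cA_p'$-modules, and $H_p(q)$ acts on them through the factors $D_\nu$.
\end{theorem}

In particular, when $\nu$ is not steep, $T(\nu)$ stays indecomposable over $\fu$, and a nonzero $D_\nu$ is itself a simple $\cA_p'$-module. The key point is the following lemma. Its steep case is known (cf.\ \cite{A}), and for $n=2$ the other $T(\lambda)$ are simple.

\begin{lemma}\label{lem:basic}
For basic $\lambda$, the modules $T(\lambda)$ are indecomposable and pairwise non-isomorphic over $G_1$.
\end{lemma}

\begin{proof}
Put $T=T(\lambda)$ and $R=\End_{G_1}(T)$. Since $\bar G$ is reductive, $(R/\rad R)^{\bar G}$ is a quotient of the local ring $\End_G(T)$. Since $\bar G$ is connected, it fixes the central idempotents of $R/\rad R$. Hence $R/\rad R=\End(X)$ for a vector space $X$. The center of $\bar G$ acts trivially on $R$, and the action of $SL_n(\C)$ on $\End(X)$ lifts to $X$. The invariants form a local ring, so $X$ is irreducible. Thus
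$$
 R/\rad R\cong\End(\bar L(\mu))
$$
for some dominant $\mu$. We assume $\dim\bar L(\mu)>1$ and derive a contradiction.

Choose a weight basis of $\bar L(\mu)$, with weights $\xi_1,\ldots,\xi_m$. Lift the diagonal matrix units to orthogonal idempotents $\epsilon_1,\ldots,\epsilon_m\in R$ of weight zero with sum $1$. Lifting the other matrix units to weight vectors, we get $G_1$-isomorphisms $\epsilon_1T\to\epsilon_kT$ which shift weights by $\ell(\xi_k-\xi_1)$. Writing characters as Laurent polynomials in $y_1,\ldots,y_n$, we obtain
$$
 \ch T=f\cdot\ch\bar L(\mu)^{[1]},\qquad f=y^{-\ell\xi_1}\ch(\epsilon_1T).
$$
In particular, $f$ is symmetric.

Decompose $T$ into weight-graded Jordan blocks of $E_1$. The multiset of blocks, with their weights, does not depend on the decomposition. Define the center of a block to be the mean of $\gamma_1-\gamma_2$ over its weights $\gamma$. We claim that each block has length $\ell$ or has center $0$. By (T1), it is enough to check this for the modules $T(j)$ of (T3). For $j\le\ell-2$, the module $T(j)$ is a single block with center $0$. For $j\ge\ell-1$, it is a summand of $\St\otimes T(j-\ell+1)$. It is then projective over the Frobenius kernel, hence free over $\C[E_1]/(E_1^\ell)$. This proves the claim.

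The difference of the first two coordinates of $\xi_k$ is not constant in $k$, because $\dim\bar L(\mu)>1$. Therefore every block of $\epsilon_1T$ has two copies in $T$ with different centers, and so has length $\ell$. Thus $f$ is divisible by $(y_1^\ell-y_2^\ell)/(y_1-y_2)$. By symmetry and unique factorization, $f$ is divisible by
$$
 s=\prod_{i<j}\frac{y_i^\ell-y_j^\ell}{y_i-y_j}.
$$
The quotient $f/s$ is symmetric, so its lexicographically leading exponent $\lambda-\ell\mu-(\ell-1)\delta$ is dominant. Hence $\lambda$ is steep, and $\lambda_i-\lambda_{i+1}\ge2\ell-1$ for some $i$. This is impossible for basic $\lambda$. We conclude that $R$ is local.

Suppose now that $T(\lambda)\cong T(\lambda')$ over $G_1$. The quotient of $\Hom_{G_1}(T(\lambda),T(\lambda'))$ by the non-isomorphisms is a one-dimensional $\bar G$-module. By complete reducibility, some isomorphism spans a $\bar G$-stable line. Hence $T(\lambda')\cong T(\lambda)\otimes\det^{a\ell}$ over $G$ for some $a\in\Z$. Since $0\le\lambda_n,\lambda_n'<\ell$, we get $a=0$ and $\lambda=\lambda'$.
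\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We first check that
\begin{equation}\label{eq:factor}
 T(\nu)\cong T(\nu^0)\otimes\bar L(\nu^1)^{[1]}.
\end{equation}
This is clear if $\nu$ is not steep. If $\nu$ is steep, the right side is a summand of $T(\nu^0-(\ell-1)\delta)\otimes\St\otimes\bar L(\nu^1)^{[1]}$, so it is tilting. By Lemma~\ref{lem:basic} and \eqref{eq:invariants}, its endomorphism ring modulo a nilpotent ideal is $\End_{\bar G}(\bar L(\nu^1))=\C$. Thus it is indecomposable, and its highest weight is $\nu$.

Put $B_\lambda=\bigoplus_{\nu^0=\lambda}\bar L(\nu^1)\otimes D_\nu$. By (T4) and \eqref{eq:factor}, we have $V^{\otimes p}\cong\bigoplus_\lambda T(\lambda)\otimes B_\lambda^{[1]}$. Lemma~\ref{lem:basic} now gives a $\bar G$-equivariant surjection
$$
 \End_{G_1}(V^{\otimes p})\longrightarrow\prod_\lambda\End(B_\lambda)
$$
with nilpotent kernel. Taking $\Gamma$-invariants, we get
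$$
 \cA_p'/\rad\cA_p'\cong\prod_{\lambda,\psi}\End(B_{\lambda,\psi}).
$$
Taking $\bar G$-invariants instead, we get the map $\rho(H_p(q))\to\prod_\nu\End(D_\nu)$. All the assertions follow.
\end{proof}

\begin{corollary}\label{cor:quotient}
Every simple $\cA_p'$-submodule of $V^{\otimes p}$ is also a quotient of the $\cA_p'$-module $V^{\otimes p}$.
\end{corollary}

\begin{proof}
Put $M=V^{\otimes p}$. For an $\cA_p'$-module $X$, let $X^\vee$ be its dual, made into a left module by transposition. We have $M^\vee\cong M$, so it suffices to show $X^\vee\cong X$ for simple $X$.

The preceding proof decomposes $M$, as a weight-graded $\fu$-module, into indecomposable summands $T(\lambda)\otimes\C_{\ell\xi}$ with $\lambda$ basic and $\xi\in\Z^n$. Such a summand is determined by its character. Indeed, $y^{\ell\xi}\ch T(\lambda)=y^{\ell\xi'}\ch T(\lambda')$ forces $\xi-\xi'=(a,\ldots,a)$ by symmetry. Then $\lambda_n'=\lambda_n+a\ell$, so $a=0$ and $\lambda=\lambda'$.

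The projections onto these summands are primitive idempotents of $\cA_p'$. Choose one, say $\epsilon$, with $\epsilon X\ne0$. Then $\epsilon^tX^\vee\ne0$. The idempotent $\epsilon^t$ is primitive and preserves weights, so by the Krull--Schmidt theorem $\epsilon^tM$ is isomorphic to one of the summands above. It has the same character as $\epsilon M$. Hence $\epsilon^tM\cong\epsilon M$, and $\epsilon^t$ is conjugate to $\epsilon$ in $\cA_p'$. Therefore $X^\vee\cong X$.
\end{proof}

\section{$q$-Schur--Weyl duality at a root of unity}

We can now state and prove the main theorem. Let $\Lambda$ be a nonzero left integral of $\fu$, and let $S$ be the antipode. For words $I$ and $J$ of length $p$, let $\theta_{IJ}\in\End(V^{\otimes p})$ be the matrix unit in the basis $v_J$. Averaging it, we obtain
$$
 \Omega_{IJ}=\sum\Lambda_{(1)}\,\theta_{IJ}\,S(\Lambda_{(2)})\in\cA_p'.
$$

\begin{theorem}\label{thm:main}
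Let $p_*=(n-1)(n(\ell-1)+N-1)$. The algebras $\cA_p$ and $\cA_p'$ are mutual commutants in $\End(V^{\otimes p})$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $p<\ell$;
\item[(b)] $p\ge p_*$;
\item[(c)] $n=2$ and $3\ell-3\le p<N$.
\end{enumerate}
In case \textup{(b)}, $\cA_p$ is the commutant of $\rho(H_p(q))$ together with the operators $\Omega_{IJ}\otimes\mathrm{id}$, where $I$ and $J$ have length $p_*$.
\end{theorem}

We prepare five lemmas. The first is an instance of the classical fact that a faithful module over a Frobenius algebra has the double commutant property (\cite{NT}).

\begin{lemma}\label{lem:large}
For $p\ge p_*$, the commutant of the $\Omega_{IJ}$ with $I$ and $J$ of length $p$ is $\cA_p$.
\end{lemma}

\begin{proof}
Put $M=V^{\otimes p}$. The $\fu$-module $\End_\C(\fu_p)$ is projective, so its invariant element $\mathrm{id}$ lies in the image of $\Lambda$. Hence every $\fu$-endomorphism of $M$ which factors through $\fu_p$ is a linear combination of the $\Omega_{IJ}$.

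By Proposition~\ref{prop:equations}(2), $\fu_p$ embeds in a direct sum of copies of $M$. The embedding splits, because $\fu_p$ is injective. Thus there are $m_k\in M$ and $g_k\in\Hom_{\fu}(M,\fu_p)$ with $\sum_kg_k(m_k)=1$. Suppose that $x$ commutes with all $\Omega_{IJ}$. For each $m\in M$, it then commutes with the maps $m'\mapsto g_k(m')m$. Therefore
$$
 xm=\sum_kx\bigl(g_k(m_k)m\bigr)=\Bigl(\sum_kg_k(xm_k)\Bigr)m,
$$
and $x\in\cA_p$.
\end{proof}

Let $\fJ_p\subset A_p$ be the annihilator of $\cA_p''$. By Proposition~\ref{prop:equations}(1), we have $\fJ_p\subset\fI_p$, with equality exactly when $\cA_p''=\cA_p$.

\begin{lemma}\label{lem:step}
We have $\fJ_pA_1\subset\fJ_{p+1}$. Consequently, if $\cA_p''=\cA_p$ and $p+1\notin\{\ell,N\}$, then $\cA_{p+1}''=\cA_{p+1}$.
\end{lemma}

\begin{proof}
Since $\fu$ is a Hopf algebra, $\cA_p'\otimes\mathrm{id}\subset\cA_{p+1}'$. Hence $\cA_{p+1}''\subset\cA_p''\otimes\End(V)$, which gives the inclusion. The ideal $\fI$ is generated by central elements of degrees $\ell$ and $N$. Thus $\fI_{p+1}=\fI_pA_1$ for $p+1\notin\{\ell,N\}$, and the second assertion follows.
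\end{proof}

The next lemma shows that the bound $p_*$ is sharp.

\begin{lemma}\label{lem:critical}
If $n\ge3$ and $p=p_*-1$, then $\cA_p''\ne\cA_p$.
\end{lemma}

\begin{proof}
Consider the $\cA_p'$-module
$$
 M_0=\{m\in V^{\otimes p}\mid1_{\mathbf c}m=m,\ E_im=F_im=0\text{ for all }i\}.
$$
We first show that $M_0\ne0$. Put $u_\gamma=\sum_J\zeta^{\inv J}v_J$, summed over the words of weight $\gamma$. With $\alpha_i$ the simple roots, \eqref{eq:inv} and \eqref{eq:EF} give
\begin{align*}
 E_iu_\gamma&=(1+\zeta+\cdots+\zeta^{\gamma_i})\,u_{\gamma+\alpha_i},\\
 F_iu_\gamma&=(1+\zeta+\cdots+\zeta^{\gamma_{i+1}})\,u_{\gamma-\alpha_i}.
\end{align*}
These all vanish for
$$
 \gamma=(\ell-1+(n-1)N,\ \ell-1,\ \ldots,\ \ell-1).
$$
The $E_i$ and $F_i$ also kill $\omega=\sum_\sigma\operatorname{sgn}(\sigma)v_{(\sigma(1),\ldots,\sigma(n))}$, where $\sigma$ runs over the permutations of $1,\ldots,n$. Put $b=(n-2)(\ell-1)-1$, which is nonnegative because $n\ge3$. By \eqref{eq:EF}, the vector $u_\gamma\otimes\omega^{\otimes b}$ is killed by all $E_i$ and $F_i$. Since $b+\ell-1=c-N$, its weight is congruent to $\mathbf c$ modulo $N$, and its degree is $n(c-N)+(n-1)N=p$. Thus $M_0\ne0$.

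Take a simple $\cA_p'$-submodule $X\subset M_0$. Corollary~\ref{cor:quotient} gives a nonzero $\cA_p'$-linear map
$$
 x\colon V^{\otimes p}\twoheadrightarrow X\hookrightarrow V^{\otimes p}.
$$
This $x$ belongs to $\cA_p''$ and satisfies \eqref{eq:semi}. By Proposition~\ref{prop:equations}(3), it does not belong to $\cA_p$.
\end{proof}

\begin{lemma}\label{lem:low}
If $n\ge3$ and $\ell\le p<N$, then $\cA_p''\ne\cA_p$.
\end{lemma}

\begin{proof}
Since $p<N$, the $1_\gamma$ are the projections onto single weight spaces, and $\cA_p'$ preserves weights. Put $\gamma=(0,\ell,p-\ell,0,\ldots,0)$. For $J$ of weight $\gamma$, let $J^+$ be the word obtained by changing every $2$ to $1$. Define $xv_J=v_{J^+}$ for these $J$, and let $x$ vanish on the other weight spaces.

Let $J_r$ be obtained from $J$ by changing every $2$ except the $r$th one. By \eqref{eq:EF},
$$
 F_1v_{J^+}=\sum_{r=1}^\ell\zeta^{\ell-r}v_{J_r},\qquad
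 E_1^{\ell-1}v_J=\prod_{k=1}^{\ell-1}\frac{1-\zeta^k}{1-\zeta}\cdot\sum_{r=1}^\ell\zeta^{\ell-r}v_{J_r}.
$$
Hence $F_1x\in\cA_p$, and $F_1$ is injective on the weight space spanned by the $v_{J^+}$. For $w\in\cA_p'$, the operator $wx-xw$ maps into this weight space, and $F_1(wx-xw)=0$. Thus $wx=xw$, and $x\in\cA_p''$. However, $x$ takes the value $1$ on $z_{12}x_{33}^{p-\ell}\in\fI_p$, so $x\notin\cA_p$.
\end{proof}

For $n=2$ we have $p_*-1=N+2\ell-4$, and we argue directly from (T3).

\begin{lemma}\label{lem:two}
Let $n=2$.

\textup{(1)} If $p=3\ell-3<N$, then $\cA_p''=\cA_p$.

\textup{(2)} If $\ell\le p\le3\ell-4$ or $p=N+2\ell-4$, then $\cA_p''\ne\cA_p$.
\end{lemma}

\begin{proof}
(1) Put $Y=\St\otimes V^{\otimes(\ell-2)}$, a module of degree $2\ell-3$. The module $V^{\otimes(\ell-2)}$ is semisimple and contains $L(k)$ for all $0\le k\le\ell-2$ with $k\equiv\ell\pmod2$. Hence $T(j)$ is a summand of $Y$ for every odd $j$ with $\ell-1\le j\le2\ell-3$. The remaining indecomposable polynomial tilting modules of this degree are the $L(j)$ with odd $j\le\ell-2$, and $L(j)$ embeds in $T(2\ell-2-j)$. Therefore the matrix coefficients of $Y$ span $A_{2\ell-3}$.

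The module $\St\otimes V^{[1]}=T(2\ell-1,0)$ is a summand of $V^{\otimes(2\ell-1)}$. Hence $Y\otimes V^{[1]}$ is a summand of $V^{\otimes p}$. Its $\fu$-summands $Y\otimes e_1$ and $Y\otimes e_2$ are preserved by $\cA_p''$. Thus $\cA_p''$ annihilates $A_{2\ell-3}z_{12}+A_{2\ell-3}z_{21}$, which equals $\fI_p$ because $p<N$.

(2) Let $a\in\{1,d\}$, and put $p=(a+2)\ell-4$, $M=V^{\otimes p}$ and $\nu=(a\ell+\ell-2,\ell-2)$. Then
$$
 L(\nu)={\det}^{\ell-2}\otimes\bar L(a,0)^{[1]}.
$$
Its highest and lowest weight spaces afford characters $\chi_+$ and $\chi_-$ of $\fu$, which coincide when $a=d$. Choose an idempotent $e\in\fu$ acting as $1$ on $\chi_\pm$ and as $0$ on the other simple $\fu$-modules.

By (T2), a simple $S_p$-module not killed by $e$ has the form $\det^{\ell-2}\otimes\bar L(\mu)^{[1]}$, where $\mu$ is a partition of $a$ and $\bar L(\mu)$ has a weight congruent to $(a,0)$ or $(0,a)$ modulo $d$. This forces $\mu=(a,0)$. Moreover, $eL(\nu)$ is the sum of the two extreme weight spaces. By (T3), $L(\nu)$ occurs once in $T(\nu)$, and it can occur in another $T(j)$ only if $j\ge(a+2)\ell-2>p$. Therefore
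$$
 eM=eT(\nu)\otimes D_\nu,\qquad eT(\nu)\cong eL(\nu)\cong\C^2 .
$$
Here $D_\nu\ne0$, since $M$ is a faithful $S_p$-module.

By \eqref{eq:factor}, $T(\nu)=P\otimes\bar L(a-1,0)^{[1]}$ with $P=T(2\ell-2,\ell-2)$. Over $G_1$, the module $P$ is the projective cover of $L'=L(2\ell-3,\ell-1)$, and it contains this composition factor twice. Hence $\End_{G_1}(P)=\C\oplus\C\eta$, where $\eta$ is a $G$-endomorphism with image $L'$. As $eL'=0$, the algebra $\End_{\fu}(T(\nu))$ acts on $eT(\nu)$ through $\End_\Gamma(\bar L(a-1,0))$. The latter consists of diagonal matrices, because $a\le d$.

Now $eM$ is a direct summand of the $\cA_p'$-module $M$. Thus every operator on $eT(\nu)$ commuting with this commutative semisimple algebra is induced by an element of $\cA_p''$.

Take $a=d$. Then some element of $\cA_p''$ acts on $eL(\nu)$ as an idempotent of rank one, whereas $\fu$ acts there by scalars. This settles $p=N+2\ell-4$.

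Take $a=1$. Then $\cA_p''$ induces every operator on $L(\nu)=\det^{\ell-2}\otimes V^{[1]}$, so $\det^{\ell-2}z_{12}\notin\fJ_{3\ell-4}$. By Lemma~\ref{lem:step}, we get $A_{k-\ell}z_{12}\not\subset\fJ_k$ for $\ell\le k\le3\ell-4$. This settles the other degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), we have $\cA_p=S_p$, so $\cA_p''=\cA_p$. Case (b) follows from Lemma~\ref{lem:large}. Case (c) follows from Lemmas~\ref{lem:two}(1) and~\ref{lem:step}.

Conversely, suppose that $\cA_p''=\cA_p$ and $\ell\le p<p_*$. If $p\ge N$, Lemma~\ref{lem:step} carries the equality up to the degree $p_*-1$. This contradicts Lemma~\ref{lem:critical} or Lemma~\ref{lem:two}(2). Hence $p<N$. Lemma~\ref{lem:low} then gives $n=2$, and Lemma~\ref{lem:two}(2) gives $p\ge3\ell-3$. Thus (c) holds.

Finally, let $p\ge p_*$, and let $x$ commute with $\rho(H_p(q))$ and with the $\Omega_{IJ}\otimes\mathrm{id}$ for $I$ and $J$ of length $p_*$. Then $x\in S_p$. By Lemma~\ref{lem:large}, we also have $x\in\cA_{p_*}\otimes\End(V^{\otimes(p-p_*)})$. Hence $x$ annihilates $\fI_{p_*}A_{p-p_*}$, which equals $\fI_p$ because $p_*\ge N$. By Proposition~\ref{prop:equations}(1), $x\in\cA_p$.
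\end{proof}

\begin{remarks}
(1) For $N=\ell$, case (c) is empty and $p_*=(n^2-1)(\ell-1)$. For instance, if $q^{1/2}$ is a primitive cube root of unity, the image of $U_q(\mathfrak{gl}_3)$ equals its double commutant exactly for $p\le2$ and $p\ge16$.

(2) Taking $N>p$, we get the answer for the infinitesimal $q$-Schur algebra. It equals its double commutant if and only if $p<\ell$, or $n=2$ and $p\ge3\ell-3$.
\end{remarks}

Theorem~\ref{thm:decomposition} describes $\cA_p'$ modulo its radical. For $n\ge3$, we have not found a presentation of the whole algebra $\cA_p'$, nor a formula for $\dim\cA_p''$ in the range $\ell\le p<p_*$.

\begin{thebibliography}{DFW}

\bibitem[A]{A}
H. H. Andersen,
{\it Tensor products of quantized tilting modules},
Comm.\ Math.\ Phys.\ {\bf 149} (1992), 149--159.

\bibitem[C]{C}
A. G. Cox,
{\it On some applications of infinitesimal methods to quantum groups and related algebras},
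Ph.D. thesis, University of London, 1997.

\bibitem[DD]{DD}
R. Dipper and S. Donkin,
{\it Quantum $GL_n$},
Proc.\ London Math.\ Soc.\ (3) {\bf 63} (1991), 165--211.

\bibitem[D]{D}
S. Donkin,
The $q$-Schur algebra,
London Math.\ Soc.\ Lecture Note Ser.\ 253, Cambridge Univ.\ Press, 1998.

\bibitem[DFW]{DFW}
J. Du, Q. Fu and J.-P. Wang,
{\it Infinitesimal quantum $\mathfrak{gl}_n$ and little $q$-Schur algebras},
J.\ Algebra {\bf 287} (2005), 199--233.

\bibitem[DPS]{DPS}
J. Du, B. Parshall and L. Scott,
{\it Quantum Weyl reciprocity and tilting modules},
Comm.\ Math.\ Phys.\ {\bf 195} (1998), 321--352.

\bibitem[FY]{FY}
Q. Fu and Q. Yang,
{\it On the structure of $\End_{u_k(2)}(\Omega_k^{\otimes r})$},
arXiv:1108.2744.

\bibitem[GST]{GST}
A. M. Gainutdinov, H. Saleur and I. Yu.\ Tipunin,
{\it Lattice $W$-algebras and logarithmic CFTs},
arXiv:1212.1378.

\bibitem[I]{I}
M. Itoh,
{\it A $q$-analogue of derivations on the tensor algebra and the $q$-Schur--Weyl duality},
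arXiv preprint, November 2014.

\bibitem[J]{J}
M. Jimbo,
{\it A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation},
Lett.\ Math.\ Phys.\ {\bf 11} (1986), 247--252.

\bibitem[LS]{LS}
R. G. Larson and M. E. Sweedler,
{\it An associative orthogonal bilinear form for Hopf algebras},
Amer.\ J.\ Math.\ {\bf 91} (1969), 75--94.

\bibitem[L]{L}
G. Lusztig,
{\it Finite dimensional Hopf algebras arising from quantized universal enveloping algebras},
J.\ Amer.\ Math.\ Soc.\ {\bf 3} (1990), 257--296.

\bibitem[NT]{NT}
C. J. Nesbitt and R. M. Thrall,
{\it Some ring theorems with applications to modular representations},
Ann.\ of Math.\ (2) {\bf 47} (1946), 551--567.

\bibitem[T]{T}
M. Takeuchi,
{\it Some topics on $GL_q(n)$},
J.\ Algebra {\bf 147} (1992), 379--410.

\end{thebibliography}
\end{document}
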